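\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-nn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fraisse}{Fra\"iss\'e }
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[Topological similarity and the strict order property]{Topological Similarity in Ordered Fra\"iss\'e Classes and the Strict Order Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

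\begin{abstract}
Let $M$ be the $\omega$-categorical limit of a strong amalgamation class that is closed under direct products, and let $n\ge2$. We show that all $n$-dimensional classes of topological similarity in the automorphism group of the randomly ordered $M$ are meager if and only if $M$ does not have the strict order property. Meagerness is proved for a wider family of structures, which includes the ordered rational Urysohn space and the generic poset with a linear extension. We also construct an ordered Ramsey class whose limit has a comeager similarity class in every dimension $n\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

To show that the diagonal conjugacy classes of a Polish group are small, it is often convenient to forget the ambient group and to remember only the topological group that a tuple generates. This leads to the following notion of Rosendal \cite{R}.

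\begin{definition}
Tuples $(f_1,\dots,f_n)$ and $(g_1,\dots,g_n)$ in a topological group $G$ are \emph{topologically similar} if $f_i\mapsto g_i$ defines an isomorphism of topological groups $\langle f_1,\dots,f_n\rangle\to\langle g_1,\dots,g_n\rangle$. The equivalence classes are the \emph{$n$-dimensional similarity classes} of $G$.
\end{definition}

Let $\cD_n(G)$ be the set of $n$-tuples that freely generate a discrete free subgroup of $G$. If it is non-empty, it is a single similarity class.

Hodkinson proved that $\Aut(\Q,<)$ has no generic pair (see \cite{T}). Slutsky \cite{Sl} strengthened this: all two-dimensional similarity classes are meager, both in $\Aut(\Q,<)$ and in the automorphism group of the randomly ordered rational Urysohn space.

Kwiatkowska and Malicki continued this work. In \cite{KM1} they reduced the meagerness of similarity classes to the non-discreteness of the group generated by a generic tuple. In \cite[Section 5]{KM2} they extended Slutsky's theorem to random orderings of classes with \emph{liberating automorphisms}, and verified that condition for free amalgamation classes and for tournaments. The condition asks that powers of one partial automorphism can carry a finite set to a place where a second one may be extended by the identity. It fails already for an equivalence relation. For the generic poset with a linear extension they proved that there is no comeager diagonal conjugacy class of pairs.

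These results suggest two questions. For which structures does Slutsky's theorem hold after a random order is added? Does it hold for all ordered Ramsey classes, whose groups are extremely amenable by \cite{KPT}? We answer the first question for all $\omega$-categorical strong amalgamation classes that are closed under direct products (Theorem \ref{thm:dichotomy}).

\begin{theorem-nn}
Let $\cK$ be a relational \Fraisse class with strong amalgamation that is closed under finite direct products and has an $\omega$-categorical limit $M$. Let $G$ be the automorphism group of the randomly ordered $M$, and let $n\ge2$.
\begin{enumerate}[(i)]
\item If $M$ does not have the strict order property, then every $n$-dimensional similarity class in $G$ is meager.
\item If $M$ has the strict order property, then the similarity class $\cD_n(G)$ contains a dense open set.
\end{enumerate}
\end{theorem-nn}

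Meagerness holds more generally (Theorem \ref{thm:meager}). Closure under products can be weakened to the existence of pushouts, the linear order may be required to extend a partial order of the structure, and the Ramsey property may replace the absence of the strict order property. Unions of such classes are allowed as well. This covers both of Slutsky's structures and the free amalgamation classes and tournaments of \cite{KM2}. It adds, among others, the randomly ordered Urysohn spaces over arbitrary finite distance sets, the randomly ordered rational ultrametric Urysohn space, and the generic poset with a linear extension. Thus the generic poset exhibits both behaviors: with a linear extension all classes are meager, and with a random order one class is comeager.

The answer to the second question is negative (Theorem \ref{thm:ramsey}). There is an ordered Ramsey class with strong amalgamation for whose limit $\cD_n$ contains a dense open set for every $n\ge2$. This limit is not $\omega$-categorical, and we do not settle the case of $\omega$-categorical Ramsey classes without pushouts.

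From \cite{Sl} we take the overall strategy and the idea of \emph{liberation}, that is, of pushing a finite set towards the right ends of the intervals on which a tuple acts. The final step is different. Instead of reaching a position that one generator can fix, we find two words that carry the finite set to indistinguishable positions, and then identify these positions.

Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:order} treats the linear order and Section \ref{sec:ext} the remaining relations. The theorem above and the examples are in Section \ref{sec:main}, and the Ramsey class is constructed in Section \ref{sec:ramsey}.

\section{\Fraisse Classes with Pushouts}\label{sec:prelim}

Languages are countable and relational. All \Fraisse classes contain the empty structure, have infinite limits, and have the \emph{strong} amalgamation property. A class is \emph{oligomorphic} if it has finitely many isomorphism types of each cardinality; equivalently, its limit $M$ is $\omega$-categorical. In this case a subset of $M^k$ is definable over a finite set $A$ exactly when it is invariant under the pointwise stabilizer of $A$, and there are finitely many such subsets. Such an $M$ has the \emph{strict order property} if and only if $gP\subsetneq P$ for some $g\in\Aut(M)$ and some $P\subseteq M^k$ definable with parameters.

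A \emph{homomorphism} preserves the relations, but not necessarily their negations. A structure is \emph{irreducible} if any two distinct points of it occur together in a tuple of some relation. We write $C\to(B)^A_2$ if every $2$-coloring of the copies of $A$ in $C$ is constant on those inside some copy of $B$. A class of ordered structures is \emph{Ramsey} if it contains such a $C$ for all its members $A$ and $B$. By \cite{KPT}, an ordered \Fraisse class is Ramsey if and only if the automorphism group of its limit is extremely amenable, that is, has a fixed point in every continuous action on a non-empty compact space.

\begin{definition}
A \Fraisse class $\cK$ with limit $M$ \emph{has pushouts} if the following holds. Whenever $B,C\in\cK$ intersect in a common substructure, the set $B\cup C$ carries a structure in $\cK$, extending $B$ and $C$, such that every map $B\cup C\to M$ that is a homomorphism on $B$ and on $C$ is a homomorphism.
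\end{definition}

For example, free amalgams are pushouts. For strict partial orders the pushout is the transitive closure of the union.

\begin{lemma}\label{lem:products}
Let $\cK$ be oligomorphic and closed under finite direct products. Let $\Phi$ be a family of maps from a set $X$ to $M$ that contains an injection. Declare a relation to hold of a tuple in $X$ if it holds of its image under every $\varphi\in\Phi$. Then all finite substructures of $X$ belong to $\cK$. In particular, $\cK$ has pushouts.
\end{lemma}

\begin{proof}
For finite $Y\subseteq X$, the restrictions $\varphi|_Y$ lie in finitely many $\Aut(M)$-orbits. If $\varphi_1,\dots,\varphi_k$ represent these orbits, then $(\varphi_1,\dots,\varphi_k)$ embeds $Y$ into $\prod_j\varphi_j(Y)\in\cK$. For the last assertion let $\Phi$ consist of all maps $B\cup C\to M$ that are homomorphisms on $B$ and on $C$. By strong amalgamation one of them is injective and is an embedding on both $B$ and $C$. So the resulting structure extends $B$ and $C$, and it has the required property by definition.
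\end{proof}

\begin{definition}
Let $\cK$ have pushouts. A binary relation $\lhd$ of the language is \emph{admissible} if it is a strict partial order on every member of $\cK$ and, on every pushout of $B$ and $C$, is the transitive closure of $\lhd^B\cup\lhd^C$. The empty relation is always regarded as admissible. For an admissible $\lhd$, let $\cK^<$ be the class of all $(A,<)$, where $A\in\cK$ and $<$ is a linear order extending $\lhd$. When $\lhd$ is empty, the limit of $\cK^<$ is the \emph{randomly ordered} $M$.
\end{definition}

The class $\cK^<$ has strong amalgamation: take the pushout together with any amalgam of the two linear orders. A linear extension of a subposet extends to a linear extension of the whole poset. Hence the limit of $\cK^<$ is an expansion $N=(M,<)$ of $M$.

From now on $n\ge2$, and $F$ is the free group on $s_1,\dots,s_n$. We put $s=s_1$ and $t=s_2$. The \emph{letters} are the elements $s_i^{\pm1}$. Words act on the left, so the rightmost letter acts first. The empty word counts as a suffix of every word.

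A \emph{system} $(A;p)$ in a class consists of a member $A$ and isomorphisms $p_1,\dots,p_n$ between substructures of $A$. For $x=s_i^{\pm1}$ we write $p_x=p_i^{\pm1}$, and $w(p)$ denotes the partial map obtained by evaluating a word $w$. The same notation is used for tuples of automorphisms. A system inside the limit $N$ defines the non-empty open set of all tuples in $\Aut(N)^n$ that extend it. These sets form a base of the topology.

\begin{definition}
A class has the \emph{closing property} if, for every $n\ge2$, every system $(A;p)$ in it extends to a system $(B;q)$ in it such that $w(q)$ fixes $A$ pointwise for some $w\in F\setminus\{1\}$.
\end{definition}

We use the following result of Kwiatkowska and Malicki \cite[Theorem 4.3]{KM1}. Suppose that algebraic closures of finite sets in a countable structure $N$ are finite, and that comeagerly many $n$-tuples in $\Aut(N)$ generate a group that is neither precompact nor discrete. Then all $n$-dimensional similarity classes in $\Aut(N)$ are meager.

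\begin{proposition}\label{prop:closing}
If an ordered \Fraisse class with limit $N$ has the closing property, then all $n$-dimensional similarity classes in $\Aut(N)$ are meager for all $n\ge2$.
\end{proposition}

\begin{proof}
For each finite $A\subseteq N$, the tuples for which some non-trivial word fixes $A$ pointwise form an open set, which is dense by the closing property. For each $w\ne1$, the open set of tuples $f$ with $w(f)\neq1$ is dense as well: by strong amalgamation, any system can be extended so that $w$ is evaluated along a path of new, pairwise distinct points. Hence a generic tuple generates a non-discrete group. This group is not precompact, because a non-trivial order preserving bijection has an infinite orbit. Finally, strong amalgamation implies that finite sets are algebraically closed, so the quoted theorem applies.
\end{proof}

\section{Liberation in Linear Orders}\label{sec:order}

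In this section $(A;p)$ is a system of finite linear orders, and $\bar a$ enumerates $A$.

Let $T$ be the quotient of $F\times A$ by the identifications
\[(\gamma x,a)\sim(\gamma,p_x(a)),\qquad \gamma\in F,\ x\text{ a letter},\ a\in\dom p_x.\]
The group $F$ acts on $T$ from the left. We write $\gamma a$ for the class of $(\gamma,a)$ and call the sets $\gamma A$ \emph{bags}. The bags are glued by partial bijections along the edges $\{\gamma,\gamma x\}$ of the Cayley tree of $F$, so no two points of one bag are identified. We identify $A$ with the bag $1A$. Every map from $A$ to an $F$-set that intertwines each $p_i$ with $s_i$ extends uniquely to an equivariant map on $T$.

\begin{lemma}\label{lem:invorder}
There is an $F$-invariant linear order on $T$.
\end{lemma}

\begin{proof}
Start with $A$ and, whenever a letter is undefined at some point, adjoin a new point as its value. Taking care of all points and letters in countably many steps gives an $F$-set with the same universal property as $T$, hence a copy of $T$. At each step the new point can be inserted into the current finite linear order so that the partial maps remain increasing.
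\end{proof}

Regard $A$ as a subset of $\R$. Extend each $p_i$ to an increasing piecewise linear homeomorphism $f_i$ of $\R$, with finitely many pieces, that moves every point of $A\setminus\dom p_i$. Remove from $\R$ the common fixed points of the $f_i$. The components of the remaining set that meet $A$ will be called \emph{orbitals}. There are finitely many of them, and a point of $A$ outside the orbitals is fixed by every $p_i$.

For an orbital $I$ put $A_I=A\cap I$. By an \emph{action on $I$} we mean an action of $F$ by increasing homeomorphisms of $I$ in which each $s_i$ extends $p_i|_{A_I}$. The $f_i$ provide one such action. For sets $X$ and $Y$, the notation $X<Y$ means that every point of $X$ is less than every point of $Y$.

\begin{definition}
A non-empty reduced word $w$ \emph{liberates} $I$ if there is an action on $I$ in which $\gamma A_I<wA_I$ for all proper suffixes $\gamma$ of $w$.
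\end{definition}

The next lemma is a variant of the liberation lemmas in \cite[Section 3]{Sl}.

\begin{lemma}\label{lem:liberate}
Let $I$ be an orbital.
\begin{enumerate}[(i)]
\item If $w$ liberates $I$ and $vw$ is reduced, then $vw$ liberates $I$.
\item Every reduced word $u$ is a suffix of a word that liberates $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an action on $I$ and a reduced word $w$, let $r_x$ be the finite part of the map $x$ that consists of $p_x|_{A_I}$ and of the pairs used, in either direction, when $w$ is evaluated on $A_I$ letter by letter. Thus $r_{x^{-1}}=r_x^{-1}$. We claim:
\begin{equation}\label{eq:lib}
\text{if $xw$ is reduced and $\dom r_x<wA_I$, then $xw$ liberates $I$.}
\end{equation}
Indeed, extend $r_x$ by sending $wA_I$ increasingly onto a subset of $I$ that lies to the right of $\gamma A_I$ for all suffixes $\gamma$ of $w$. The result is a finite increasing map. Extend it to a homeomorphism of $I$, and let $x$ act by this homeomorphism. The evaluation of $w$ is unchanged, and \eqref{eq:lib} follows.

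(i) By induction we may assume that $v$ is a letter $x$. Since $w$ does not begin with $x^{-1}$, the set $\dom r_x$ is covered by the sets $\gamma A_I$ with $\gamma$ a proper suffix of $w$. So \eqref{eq:lib} applies.

(ii) Use the action given by the $f_i$, extended so that it fixes $\sup I$. Let $b=\min A_I$. For a letter $x$, let $c_x$ be the supremum of the points $w(b)$, where $w$ ranges over the reduced words of the form $xvu$. Then $y(c_x)\le c_y$ whenever $y\ne x^{-1}$. Let $c=c_x$ be the largest of these suprema. For $y\notin\{x,x^{-1}\}$ we have $y(c)\le c_y\le c$ and $y^{-1}(c)\le c$, whence $y(c)=c=c_y$. The same argument with $y$ in place of $x$ gives $x(c)=c$. So $c$ is a common fixed point, and therefore $c=\sup I$.

All $f_i$ are affine near $\sup I$, and they are not all the identity there. Hence there are a letter $x$ and a final segment $J$ of $I$ such that $x$ moves every point of $J$ to the right. Choose a non-empty reduced word $u'$ with suffix $u$ such that $u'(b)\in J$. Choose a letter $y\notin\{x,x^{-1}\}$ that does not move $u'(b)$ to the left. If $u'$ begins with $x^{-1}$, replace it by $yu'$.

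Now $x^ku'$ is reduced, and for large $k$ the set $x^ku'A_I$ lies to the right of $\gamma A_I$ for all suffixes $\gamma$ of $u'$. These sets cover the domain of the map $r_y$ associated with the word $x^ku'$. By \eqref{eq:lib}, the word $yx^ku'$ liberates $I$.
\end{proof}

For a reduced word $w$ beginning with $t$, and for $m\ge1$, put
\[D(w,m)=\bigcup\{\gamma A:\gamma\text{ is a proper suffix of }s^mw\text{ or of }t^mw\}\subseteq T.\]

\begin{lemma}\label{lem:ordertype}
For every reduced word $u$ there is a reduced word $w=tsvu$ with the following property. For every $m\ge1$ there is an $F$-invariant linear order on $T$, extending the order of $A$, in which $s^mw\bar a$ and $t^mw\bar a$ have the same order type over $D(w,m)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:liberate} to the orbitals one after another, and then add letters on the left, to obtain a reduced word $w=tsvu$ that liberates all of them.

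Fix an orbital $I$ and an action witnessing that $w$ liberates it. Choose subsets $wA_I=Z_0<Z_1<\dots<Z_m$ of $I$ of equal size. Since $w$ begins with $t$, both $\dom r_s$ and $\dom r_t$ lie to the left of $Z_0$. As in the proof of \eqref{eq:lib}, we can change the action, keeping the evaluation of $w$, so that both $s$ and $t$ map $Z_j$ onto $Z_{j+1}$ for all $j<m$.

Combine these actions into an action on $\R$ that is trivial outside the orbitals. Let $\pi\colon T\to\R$ be the equivariant extension of the inclusion of $A$. Order $T$ according to the values of $\pi$, and break ties by the order from Lemma \ref{lem:invorder}. This order is invariant and extends the order of $A$.

If $a\in A_I$, then $\pi(s^mwa)=\pi(t^mwa)$ is a point of $Z_m$, and so it does not belong to $\pi(D(w,m))$. Hence $s^mwa$ and $t^mwa$ compare in the same way with every point of $D(w,m)$. If $a$ lies in no orbital, then $s^mwa=a=t^mwa$.
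\end{proof}

\section{Extensions of Partial Isomorphisms}\label{sec:ext}

Throughout this section $\cK$ is an oligomorphic \Fraisse class with pushouts and with an admissible relation $\lhd$. Let $M$ and $N=(M,<)$ be the limits of $\cK$ and $\cK^<$. Fix a system $(A;p)$ in $\cK^<$ with $\emptyset\neq A\subseteq N$, and let $\bar a$ and $T$ be as in Section \ref{sec:order}. For a finite subtree $S$ of the Cayley tree put $T_S=\bigcup_{\gamma\in S}\gamma A$. Homomorphisms always refer to the language of $\cK$, without the linear order.

\begin{lemma}\label{lem:tree}
There is an $F$-invariant structure on $T$, extending the $\cK$-structure of $A$, such that for every finite subtree $S$:
\begin{enumerate}[(i)]
\item $T_S\in\cK$;
\item a map $T_S\to M$ that is a homomorphism on each bag $\gamma A$, $\gamma\in S$, is a homomorphism;
\item $(T_S,<)\in\cK^<$ for every invariant linear order $<$ on $T$ that extends the order of $A$.
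\end{enumerate}
\end{lemma}

\begin{proof}
Give each bag the structure of $A$. Adding a leaf $\gamma x$ to a subtree $S$ containing $\gamma$ glues the new bag to $T_S$ exactly along $\gamma(\ran p_x)$. The two structures on this set agree, because $p_x$ is an isomorphism. So successive pushouts give a structure on $T_S$ that extends the bags and satisfies (i) and (ii). It is the only such structure, since by (ii) the identity is a homomorphism between any two of them. Consequently these structures are compatible with inclusions and translations of subtrees, and their union is invariant.

By admissibility, $\lhd$ on $T_S$ is the transitive closure of its restrictions to the bags. This gives (iii).
\end{proof}

For a letter $x$, let $U_x$ be the set of all $g\in\Aut(M)$ that extend $p_x$. For a non-empty reduced word $w=x_1\cdots x_k$ put
\[U_w=U_{x_1}\cdots U_{x_k},\qquad P_w=\{g\bar a:g\in U_w\}.\]
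Different occurrences of one letter may be evaluated here by different automorphisms. Each $P_w$ is invariant under the pointwise stabilizer of $A$, so only finitely many different sets $P_w$ occur.

\begin{definition}
A non-empty reduced word $u$ is \emph{saturated} if $gP_w=P_{xw}$ whenever $w$ has $u$ as a suffix, $x$ is a letter, $xw$ is reduced, and $g\in U_x$.
\end{definition}

A reduced word with a saturated suffix is saturated. If $u$ is saturated and $vu$ is reduced, with $v$ non-empty, then $gP_u=P_{vu}$ for all $g\in U_v$.

\begin{lemma}\label{lem:saturated}
If $M$ does not have the strict order property, or if $\cK^<$ is Ramsey, then there is a saturated word.
\end{lemma}

\begin{proof}
Suppose first that $M$ does not have the strict order property. Call the pair formed by $P_w$ and the leftmost letter of $w$ the \emph{state} of $w$. There are finitely many states. The state of $w$ determines which words $xw$ are reduced, and it determines their states. Choose $u$ so that the reduced words with suffix $u$ have as few states as possible. Then each of these states can be reached from each of the others by adding letters on the left.

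Let $w$, $x$ and $g$ be as in the definition. There is a reduced word $vxw$ with $P_{vxw}=P_w$. Take $g'\in U_v$, or $g'=1$ if $v$ is empty. Then
\[g'gP_w\subseteq g'P_{xw}\subseteq P_{vxw}=P_w.\]
In the absence of the strict order property both inclusions are equalities. Hence $gP_w=P_{xw}$.

Now suppose that $\cK^<$ is Ramsey. Every definable subset of $M^{|A|}$ has an open stabilizer in $\Aut(N)$. So $\Aut(N)$ acts continuously on the compact space of those linear orders on the family of definable subsets that extend inclusion. By extreme amenability it preserves one such order $\sqsubseteq$.

Choose $u$ so that $P=P_u$ is $\sqsubseteq$-largest, and let $x$ be the leftmost letter of $u$. For $y\notin\{x,x^{-1}\}$ choose $f\in\Aut(N)\cap U_y$. Then
\[fP\subseteq P_{yu}\sqsubseteq P\quad\text{and}\quad f^{-1}P\subseteq P_{y^{-1}u}\sqsubseteq P.\]
Since $\sqsubseteq$ is invariant, $fP=P$, and hence $U_yP=P_{yu}=P$. The same argument for $yu$ in place of $u$ shows that $U_xP=U_{x^{-1}}P=P$. As $U_{y^{-1}}=U_y^{-1}$, we get $gP=P$ for every letter $y$ and every $g\in U_y$. So $u$ is saturated.
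\end{proof}

\begin{theorem}\label{thm:closing}
If $M$ does not have the strict order property, or if $\cK^<$ is Ramsey, then $\cK^<$ has the closing property.
\end{theorem}

\begin{proof}
Let $u$ be saturated, and let $w=tsvu$ be given by Lemma \ref{lem:ordertype}. For $g\in U_s$ we have $P_{s^jw}=g^jP_w$ for all $j\ge 0$. This sequence takes finitely many values, so it is periodic. The same holds for $t$. We can therefore choose $m>|w|$ such that the words $w_1=s^mw$ and $w_2=t^mw$ satisfy
\begin{equation}\label{eq:equal}
P_{w_1}=P_w=P_{w_2}.
\end{equation}

Put $D=D(w,m)$. Give $T$ the structure from Lemma \ref{lem:tree} and the order from Lemma \ref{lem:ordertype}. Let $S$ be the set of all subwords of $w_1$ and $w_2$, including the empty one. It is closed under prefixes, so it is a finite subtree. Since $(T_S,<)\in\cK^<$, we may assume that $A\subseteq T_S\subseteq N$.

For $\gamma\in S$ choose $h_\gamma\in\Aut(M)$ with $h_\gamma\bar a=\gamma\bar a$, taking $h_1=1$. If $\gamma,\gamma x\in S$ and $a\in\dom p_x$, then $h_{\gamma x}(a)=h_\gamma(p_x(a))$, that is, $h_\gamma^{-1}h_{\gamma x}\in U_x$. Consequently $h_\gamma\in U_\gamma$ and $\gamma\bar a\in P_\gamma$ for all non-empty $\gamma\in S$.

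\smallskip
\textbf{Claim.} If $\{i,j\}=\{1,2\}$, then there is a homomorphism $T_S\to M$ that fixes $D$ pointwise and sends $w_i\bar a$ to $w_j\bar a$.

\smallskip
\textit{Proof of the Claim.} Write $w_i=\alpha\beta$, where $(\alpha,\beta)=(s^m,tsvu)$ if $i=1$, and $(\alpha,\beta)=(t^{m+1},svu)$ if $i=2$. Let $\beta=x_1\cdots x_k$. The word $\beta$ is saturated, so by \eqref{eq:equal}
\[w_j\bar a\in P_{w_j}=P_{w_i}=h_\alpha P_\beta.\]
Thus $w_j\bar a=h_\alpha g_1\cdots g_k\bar a$ for some $g_l\in U_{x_l}$.

Since $m>|w|$, the word $\alpha x_1$ has only one occurrence in $w_1$ and $w_2$, namely as a prefix of $w_i$. Hence the words $\alpha x_1\cdots x_l$, $1\le l\le k$, form a path that is joined to the rest of $S$ only by the edge $\{\alpha,\alpha x_1\}$. Moreover, none of them is a proper suffix of $w_1$ or $w_2$. Define a map on the bags along this path by
\[\alpha x_1\cdots x_l\,a\longmapsto h_\alpha g_1\cdots g_l(a),\]
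and let it be the identity on the bags indexed by the rest of $S$. Since $g_l$ extends $p_{x_l}$, this respects the identifications along every edge of $S$. So we obtain a well-defined map $T_S\to M$ that is an embedding on each bag. It is a homomorphism by Lemma \ref{lem:tree}, and it acts as required on $D$ and on $w_i\bar a$. This proves the Claim.

\smallskip
The two homomorphisms from the Claim restrict to mutually inverse maps between $D\cup w_1A$ and $D\cup w_2A$. These maps are therefore isomorphisms, and they preserve the order by Lemma \ref{lem:ordertype}. So there is $h\in\Aut(N)$ that fixes $D$ pointwise and sends $w_1\bar a$ to $w_2\bar a$.

For each $i\le n$ choose $f_i\in\Aut(N)$ such that $f_i(\xi)=s_i\xi$ whenever both $\xi$ and $s_i\xi$ lie in $T_S$. Put $f'=(hf_1,f_2,\dots,f_n)$. For every letter $x$ we have $f'_x(\xi)=x\xi$ whenever both $\xi$ and $x\xi$ lie in $D$. It follows that $f'$ extends $p$, and that $\gamma(f')\bar a=\gamma\bar a$ for all proper suffixes $\gamma$ of $w_1$ and $w_2$. Applying the leftmost letters, we get
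\[w_1(f')\bar a=h(w_1\bar a)=w_2\bar a=w_2(f')\bar a.\]
So the non-trivial word $w^{-1}t^{-m}s^mw$, evaluated at $f'$, fixes $A$ pointwise. A sufficiently large finite restriction of $f'$ is the required system.
\end{proof}

\section{Automorphisms of Ordered \Fraisse Limits}\label{sec:main}

\begin{theorem}\label{thm:meager}
Let $\cN$ be an ordered \Fraisse class with strong amalgamation and with limit $N$. Suppose that every member of $\cN$ belongs to a subclass $\cK^<\subseteq\cN$, where $\cK$ is an oligomorphic \Fraisse class with pushouts and with an admissible relation, such that
\begin{itemize}
\item the limit of $\cK$ does not have the strict order property, or
\item $\cK^<$ is Ramsey.
\end{itemize}
Then for every $n\ge2$ all $n$-dimensional similarity classes in $\Aut(N)$ are meager.
\end{theorem}

\begin{proof}
Every system in $\cN$ is a system in one of the subclasses. So $\cN$ has the closing property by Theorem \ref{thm:closing}, and Proposition \ref{prop:closing} applies.
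\end{proof}

\begin{corollary}
For every $n\ge2$, all $n$-dimensional similarity classes are meager in the automorphism groups of the following structures:
\begin{enumerate}[(i)]
\item the generic poset with a linear extension;
\item the randomly ordered limit of the finite metric spaces with non-zero distances in $\Delta$, for every finite set $\Delta$ of positive reals for which these spaces form a \Fraisse class;
\item the randomly ordered rational Urysohn space and the randomly ordered rational ultrametric Urysohn space;
\item the randomly ordered limit of any free amalgamation class, in particular $(\Q,<)$, and the randomly ordered random tournament.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Strict partial orders have pushouts, and the partial order itself is admissible. The class of posets with a linear extension is Ramsey \cite{NR2}.

(ii) Use the relations $d(x,y)\le r$. The direct product then carries the maximum metric, so the class has pushouts by Lemma \ref{lem:products}. Its limit does not have the strict order property \cite{C}.

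(iii) A finite rational metric space has its non-zero distances in $\{j/k:1\le j\le k^2\}$ for some $k$, so it lies in one of the classes from (ii). The ultrametric spaces with a given finite set of distances also form such a class, once the distances are renamed $1,3,9,\dots$ in increasing order.

(iv) Let $A$ be a non-empty member of the class. The members all of whose irreducible substructures embed into $A$ form an oligomorphic free amalgamation class. It has pushouts, and the class of its orderings is Ramsey by the theorem of Ne\v set\v ril and R\"odl \cite{NR1}. Ordered tournaments are interdefinable with ordered graphs.
\end{proof}

In the opposite direction, we use the strict order property to imitate the classical ping-pong on the half-trees of the Cayley tree.

\begin{lemma}\label{lem:pingpong}
Let $\cK$ be oligomorphic and closed under finite direct products, and suppose that its limit $M$ has the strict order property. Let $N$ be the randomly ordered $M$. Then there is a system $(B;q)$ in the age of $N$ such that, for every copy of it in $N$ and every $f\in\Aut(N)^n$ extending that copy, no $w(f)$ with $w\neq1$ fixes the copy pointwise.
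\end{lemma}

\begin{proof}
Let $P$ be definable over a tuple $\bar c$ with distinct entries, and let $gP\subsetneq P$. On the orbit of $\bar c$ under $\Aut(M)$ define an invariant strict partial order by
\[h\bar c\prec h'\bar c\iff hP\subsetneq h'P.\]
The sequence $g^{-i}\bar c$ is increasing. By Ramsey's theorem it has a subsequence $(\bar c_i)$ in which all pairs $(\bar c_i,\bar c_j)$ with $i<j$ have the same type $\theta$. If the $k$-th entry of $\bar c_i$ occurs in $\bar c_j$ for some $i<j$, then the $k$-th entries of $\bar c_0$ and $\bar c_1$ are equal to the same entry of $\bar c_2$, and so the $k$-th entry is constant along the sequence. Thus the tuples $\bar c_i$ share a set $C$ of constant entries and are otherwise disjoint. Let $d$ be the number of non-constant entries.

For a letter $x$ let $H_x\subseteq F$ be the set of reduced words that begin with $x$. Let $\Pi$ be the family of all left translates of the sets $H_x$. Its members correspond to the oriented edges of the Cayley tree, so $F$ acts freely on $\Pi$. Note that $xH_y\subsetneq H_x$ for $y\ne x^{-1}$.

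Let $X=C\sqcup(\Pi\times\{1,\dots,d\})$, with $F$ acting trivially on $C$. For $H\in\Pi$ let $\bar c_H$ be the tuple that has the elements of $C$ in the constant positions and $(H,1),\dots,(H,d)$ in the others. Let $\Phi$ be the set of maps $X\to M$ that send $(\bar c_H,\bar c_{H'})$ to a pair of type $\theta$ whenever $H\subsetneq H'$. Any finitely many of the tuples $\bar c_H$ can be sent to distinct terms of $(\bar c_i)$ along a linear extension of inclusion. By compactness and $\omega$-categoricity, $\Phi$ contains an injection.

Give $X$ the structure from Lemma \ref{lem:products}. It is $F$-invariant, because $\Phi$ is. In it $(\bar c_H,\bar c_{H'})$ has the quantifier-free type $\theta$ whenever $H\subsetneq H'$. There is also an invariant linear order on $X$: order each free orbit by a left-invariant order of $F$, and place the orbits one after another.

Let $B\subseteq X$ consist of the entries of the tuples $\bar c_{H_y}$ and $\bar c_{xH_y}$, for all letters $x$ and $y$. Let $q_i$ be the partial map that $s_i$ induces on $B$. Embed $B$ into $N$, let $f$ extend $q$, and write $\bar c_y$ for $\bar c_{H_y}$. Then
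\begin{equation}\label{eq:pp}
f_x\bar c_y\prec\bar c_x\qquad\text{whenever }y\ne x^{-1}.
\end{equation}

Suppose that $w=x_1\cdots x_k$ is non-empty and reduced, and that $w(f)$ fixes $B$ pointwise. Iterating \eqref{eq:pp} gives $\bar c_y=w(f)\bar c_y\prec\bar c_{x_1}$ for all $y\ne x_k^{-1}$. Since $\prec$ is irreflexive, $x_1=x_k^{-1}$. So $\bar c_y\prec\bar c_{x_1}$ for all $y\ne x_1$. Choose $y\notin\{x_1,x_1^{-1}\}$. By \eqref{eq:pp}, both $f_y\bar c_{x_1}\prec\bar c_{x_1}$ and $f_y^{-1}\bar c_{x_1}\prec\bar c_{x_1}$. This is impossible for an invariant strict partial order.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\cK$ be an oligomorphic \Fraisse class with strong amalgamation that is closed under finite direct products. Let $M$ be its limit, let $N$ be the randomly ordered $M$, and let $n\ge2$.
\begin{enumerate}[(i)]
\item If $M$ does not have the strict order property, then all $n$-dimensional similarity classes in $\Aut(N)$ are meager.
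\item If $M$ has the strict order property, then $\cD_n(\Aut(N))$ contains a dense open set.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from Lemma \ref{lem:products} and Theorem \ref{thm:meager}.

For (ii), write $A\sqcup B$ for the pushout over the empty set. If $A'\subseteq A$ and $B'\subseteq B$, then the inclusion $A'\sqcup B'\to A\sqcup B$ is an embedding. Indeed, it is a homomorphism by the definition of a pushout. Conversely, an embedding of $A'\sqcup B'$ into $M$ extends to embeddings of $A$ and of $B$, and hence to a homomorphism on $A\sqcup B$. So no additional relations hold on $A'\cup B'$.

Let $(A;p)$ be any system in $N$, and let $(B;q)$ be given by Lemma \ref{lem:pingpong}. Order $A\sqcup B$ so that $A<B$. By the previous paragraph the maps $p_i\cup q_i$ are partial isomorphisms of it. Embed $A\sqcup B$ into $N$ over $A$. The tuples that extend the resulting system form a non-empty open set, all of them extend $p$, and by Lemma \ref{lem:pingpong} all of them lie in $\cD_n(\Aut(N))$.
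\end{proof}

Item (ii) applies, for instance, to the class of finite strict partial orders.

\section{A Ramsey Class with Comeager Similarity Classes}\label{sec:ramsey}

We now show that the Ramsey property alone does not imply the conclusion of Theorem \ref{thm:meager}. We add amalgams and Ramsey witnesses one at a time, and mark every newly created substructure with its own relation symbol. The witnesses are chosen so sparse that $n$ partial isomorphisms cannot make use of the cycles in them.

\begin{definition}
A \emph{diagram} over a class of finite structures is a finite connected graph, with loops and multiple edges allowed, together with a member $D_v$ of the class for each vertex $v$ and, for each edge from $v$ to $v'$, an isomorphism between possibly empty substructures of $D_v$ and $D_{v'}$. Its \emph{rank} is the number of edges minus the number of vertices plus one. If the graph is a tree, gluing the $D_v$ along these isomorphisms gives a \emph{tree amalgam} with \emph{bags} $D_v$. Its relations are the unions of the relations of the bags.
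\end{definition}

Pairwise intersecting subtrees of a tree have a common vertex. Hence every irreducible substructure of a tree amalgam lies in a bag.

We use the following form of the iterated partite construction. It is due to Hubi\v cka and Ne\v set\v ril \cite{HN}; the formulation with tree amalgams is in \cite{HK}.

\begin{theorem}[Hubi\v cka--Ne\v set\v ril]\label{thm:HN}
Let $A$, $B$, $C_0$ be finite relational structures such that $A$ and $B$ are irreducible and $C_0\to(B)^A_2$, and let $k\ge1$. Then there is a finite structure $C$ with $C\to(B)^A_2$ such that
\begin{enumerate}[(i)]
\item $C$ has a homomorphism to $C_0$;
\item every substructure of $C$ with at most $k$ points has a homomorphism to a tree amalgam of copies of $B$ that is an embedding on each irreducible substructure.
\end{enumerate}
\end{theorem}

Linearly ordered structures $A$ and $B$ are irreducible, and by \cite{NR1} there is a linearly ordered $C_0$ for them. By (i), the relation $<$ on $C$ then has no directed cycles.

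Fix $n\ge2$. We define hereditary classes $\cN_0\subseteq\cN_1\subseteq\cdots$ of finite ordered structures, each with finitely many isomorphism types and each in a finite language. A symbol is interpreted as the empty relation in all structures defined before it is introduced.

Let $A_0=\{a_0<a_1<\dots<a_n\}$. For each subset with at least two elements, add a symbol that holds only of the increasing enumeration of that subset. Let $\cN_0$ consist of the structures that embed into $A_0$.

Given $\cN_m$, we choose a finite ordered structure $C$ and a family $\cS$ of its subsets in one of two ways.

\smallskip
\textbf{Amalgamation step.} Take $B_1,B_2\in\cN_m$ that intersect in a common, possibly empty, substructure. Let $C$ be their union, with $<$ extended to a linear order. Let $\cS$ consist of the subsets of $B_1$ and the subsets of $B_2$.

\smallskip
\textbf{Ramsey step.} Take non-empty $A\subseteq B$ in $\cN_m$. Let $C$ be given by Theorem \ref{thm:HN} for $k=(2n+2)|B|$, and let $\cS$ consist of the subsets of the copies of $B$ in $C$. Then extend $<$ to a linear order on $C$. This does not change these copies.

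\smallskip
In both cases $\cS$ is closed under subsets, its members belong to $\cN_m$, and the following holds.
\begin{itemize}
\item[$(*)$] For any $Y_1,\dots,Y_{2n+2}\in\cS$ there is a map from $\bigcup_jY_j$ to a tree amalgam of members of $\cN_m$ that embeds each $Y_j$ into a bag.
\end{itemize}
For every subset $Y\subseteq C$ that is not in $\cS$, expand $C$ by a new symbol that holds only of the increasing enumeration of $Y$. Let $\cN_{m+1}$ consist of $\cN_m$ and the structures that embed into the expanded $C$. Then:
\begin{itemize}
\item[$(**)$] A substructure $Y\subseteq C$ belongs to $\cN_m$ if and only if $Y\in\cS$. If $Y\notin\cS$, the inclusion is the only embedding of $Y$ into $C$.
\end{itemize}

The expansion does not change the members of $\cS$. So $C$ is still a strong amalgam of $B_1$ and $B_2$, or still satisfies $C\to(B)^A_2$, respectively. Arrange the steps so that every amalgamation problem and every pair $A\subseteq B$ that appears is eventually treated. Then $\cN=\bigcup_m\cN_m$ is an ordered Ramsey \Fraisse class with strong amalgamation.

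\begin{definition}
A diagram is \emph{marked} if a copy of $A_0$ is chosen in one of its structures $D_{v_0}$. A \emph{labeling} of a marked diagram is a family of maps $\lambda_v\colon D_v\to F$ such that
\begin{enumerate}[(i)]
\item for each edge from $v$ to $v'$, with isomorphism $e$, there is $\gamma_e\in F$ such that $\lambda_{v'}(e(y))=\gamma_e\lambda_v(y)$ for all $y\in\dom e$;
\item $\lambda_{v_0}(a_i)=\lambda_{v_0}(a_0)s_i$ for $1\le i\le n$ on the chosen copy of $A_0$.
\end{enumerate}
\end{definition}

Multiplying any one $\lambda_v$ on the left by a constant turns a labeling into a labeling.

\begin{lemma}\label{lem:label}
Every marked diagram over $\cN$ of rank at most $n$ has a labeling.
\end{lemma}

\begin{proof}
We prove this for diagrams over $\cN_m$ by induction on $m$. For $m=0$, embed each $D_v$ into $A_0$ and pull back the map $a_0\mapsto1$, $a_i\mapsto s_i$. A structure with at least two points has at most one embedding into $A_0$, so (i) holds with $\gamma_e=1$ when $|\dom e|\ge2$. For the other edges (i) imposes no restriction. Condition (ii) is clear.

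Consider now a marked diagram over $\cN_{m+1}$, and let $C$ and $\cS$ be as in the construction of $\cN_{m+1}$. We change the diagram three times. The rank never increases, and a labeling of the new diagram always yields a labeling of the old one.

\smallskip
\textbf{Step 1.} Every $D_v\notin\cN_m$ is a copy of a substructure of $C$. Enlarge it to $C$; labelings can be restricted back. By $(**)$, an edge whose domain is not in $\cN_m$ now has $C$ at both ends and is the identity on a subset of $C$. Contract these edges, merging the corresponding copies of $C$, and delete those among them that are or become loops. To recover a labeling, use the same map at all vertices that were merged. After this step the domain of every edge belongs to $\cN_m$.

\smallskip
\textbf{Step 2.} Repeatedly delete unmarked vertices of degree one. A labeling extends to such a vertex: transport the labels along its edge, and choose the remaining labels arbitrarily.

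Now all degrees are at most $2n+1$. This is clear if a single vertex is left. Otherwise $\sum_v(\deg v-2)\le2n-2$, and the only term that can be negative is that of the marked vertex, which is at least $-1$.

\smallskip
\textbf{Step 3.} Consider a vertex with $D_v\notin\cN_m$, so that $D_v=C$. At most $2n+2$ subsets of $C$ serve there as the domain or the range of an edge, or as the chosen copy of $A_0$. They belong to $\cS$ by $(**)$. Apply $(*)$ to them, and call the resulting map $\psi$. Replace $v$ by the tree of bags of the amalgam. Using $\psi$, attach the ends of the edges at $v$, and the mark if it is at $v$, to the appropriate bags.

Doing this at all such vertices gives a marked diagram over $\cN_m$ of the same rank. It has a labeling by the inductive hypothesis. After multiplying by constants we may assume that $\gamma_e=1$ on all edges of the inserted trees. Then on each inserted tree the labels define a single map on the tree amalgam. Compose it with $\psi$ and extend the result arbitrarily to $C$. This gives the required map $\lambda_v$.
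\end{proof}

\begin{lemma}\label{lem:open}
If $N$ is the limit of $\cN$, then $\cD_n(\Aut(N))$ has non-empty interior.
\end{lemma}

\begin{proof}
Regard $A_0$ as a subset of $N$. Its one-point substructures are all isomorphic, so the open set of tuples $f$ with $f_i(a_0)=a_i$ for all $i$ is non-empty. Take such an $f$ and a reduced word $w\ne1$. Let $D\subseteq N$ be a finite set that contains $A_0$ and the points $\gamma(f)a_0$ for all suffixes $\gamma$ of $w$.

Consider the diagram with the single structure $D$, marked by $A_0$, and with $n$ loops given by the partial maps that the $f_i$ induce on $D$. By Lemma \ref{lem:label} it has a labeling $\lambda$, and we may assume that $\lambda(a_0)=1$. Then $\lambda(a_i)=s_i$, so the constant of the $i$-th loop is $s_i$. Induction along the suffixes gives $\lambda(w(f)a_0)=w$. In particular $w(f)a_0\ne a_0$. Thus $f$ freely generates a discrete free group.
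\end{proof}

\begin{theorem}\label{thm:ramsey}
There is an ordered Ramsey \Fraisse class with strong amalgamation, with limit $N$, such that for every $n\ge2$ the similarity class $\cD_n(\Aut(N))$ contains a dense open set.
\end{theorem}

\begin{proof}
Let $(n_j)$ be a sequence of integers $\ge2$ in which each of them occurs infinitely often, and let $N_j$ be the limit constructed above for $n_j$. Let $N$ be the disjoint union of the $N_j$, ordered so that $N_0<N_1<\cdots$, with a unary predicate for each $N_j$. Then $N$ is ultrahomogeneous, its age has strong amalgamation, and $\Aut(N)=\prod_j\Aut(N_j)$. A product of extremely amenable groups is extremely amenable \cite{KPT}, so the age of $N$ is Ramsey.

Let $O_j\subseteq\Aut(N_j)^{n_j}$ be the open set from Lemma \ref{lem:open}. Consider the $n$-tuples in $\Aut(N)$ whose $j$-th coordinate lies in $O_j$ for some $j$ with $n_j=n$. They form an open subset of $\cD_n(\Aut(N))$. It is dense, because a basic open set restricts only finitely many coordinates.
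\end{proof}

\begin{remark}
Add $(\Q,<)$ to $N$ as one more summand. The group remains extremely amenable and keeps a comeager similarity class in every dimension $n\ge2$. On the other hand, all its diagonal conjugacy classes in these dimensions are meager, since they project to meager subsets of $\Aut(\Q,<)^n$. So the separation of the two notions that is asked about in the introduction to \cite{KM2} occurs even among extremely amenable automorphism groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{C} G. Conant, \emph{Neostability in countable homogeneous metric spaces}, Ann. Pure Appl. Logic 168 (2017), 1442--1471.

\bibitem{HK} J. Hubi\v cka, M. Kone\v cn\'y, \emph{Twenty years of Ne\v set\v ril's classification programme of Ramsey classes}, Computer Science Review; arXiv:2501.17293.

\bibitem{HN} J. Hubi\v cka, J. Ne\v set\v ril, \emph{All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms)}, Adv. Math. 356 (2019), 106791.

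\bibitem{KPT} A. S. Kechris, V. G. Pestov, S. Todorcevic, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem{KM1} A. Kwiatkowska, M. Malicki, \emph{Automorphism groups of countable structures and groups of measurable functions}, Israel J. Math. 230 (2019), 335--360; arXiv:1612.03106.

\bibitem{KM2} A. Kwiatkowska, M. Malicki, \emph{Ordered structures and large conjugacy classes}, J. Algebra 557 (2020), 67--96; arXiv:1903.00936.

\bibitem{NR1} J. Ne\v set\v ril, V. R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A 22 (1977), 289--312.

\bibitem{NR2} J. Ne\v set\v ril, V. R\"odl, \emph{Ramsey partial orders from acyclic graphs}, Order 35 (2018), 293--300.

\bibitem{R} C. Rosendal, \emph{The generic isometry and measure preserving homeomorphism are conjugate to their powers}, Fund. Math. 205 (2009), 1--27.

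\bibitem{Sl} K. Slutsky, \emph{Non-genericity phenomena in ordered Fra\"iss\'e classes}, J. Symbolic Logic 77 (2012), 987--1010; arXiv:1010.0462.

\bibitem{T} J. K. Truss, \emph{On notions of genericity and mutual genericity}, J. Symbolic Logic 72 (2007), 755--766.

\end{thebibliography}

\end{document}
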